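\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\vartriangleleft$}}{\end{proof}}
\newcommand{\NP}{{\sf NP}}
\newcommand{\mc}{\textsc{Matching Cut}}
\newcommand{\pmc}{\textsc{Perfect Matching Cut}}
\newcommand{\dpm}{\textsc{Disconnected Perfect Matching}}
\newcommand{\sat}{\textsc{Positive 1-in-3 SAT}}
\newcommand{\I}{\mathcal{I}}

\title{Finding Perfect Matching Cuts in Graphs of Small Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \mc{} problem asks whether a graph has an edge cut whose edges form a matching. In \pmc{} this matching must be perfect, and in \dpm{} it must be contained in a perfect matching. We complete the complexity classifications of the last two problems for graphs of bounded diameter and graphs of bounded radius, both in general and for bipartite graphs. In particular, we prove that \pmc{} is \NP-complete for graphs of diameter~$3$ and for bipartite graphs of diameter~$4$, and that \dpm{} is \NP-complete for graphs of radius~$2$. We also prove that \mc{} and \pmc{} can be solved in $2^{O(\sqrt n)}$ time on $n$-vertex graphs of diameter~$3$ and bipartite graphs of diameter~$4$. Under the Exponential Time Hypothesis this running time is optimal, and no subexponential algorithm exists if we increase the diameter by one or consider \dpm{} instead.
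\end{abstract}

\section{Introduction}\label{s-intro}

Many graph problems ask us to split a network into two parts that interact as little as possible. We study the case in which the restriction on the interaction is local. Let $G=(V,E)$ be a connected graph. If we partition $V$ into two non-empty sets, then the edges that run between the two sets form an {\it edge cut}. An edge cut is a {\it matching cut} if no two of its edges share an end-vertex. This notion goes back to Graham~\cite{Gr70}, and the problem of deciding whether a connected graph has a matching cut is called \mc.

Two variants relate matching cuts to {\it perfect} matchings, which are the matchings that cover every vertex. The problem \pmc{} asks for a matching cut that is a perfect matching. The problem \dpm{} asks for a perfect matching that contains a matching cut. A solution to the first variant is also a solution to the second, and a solution to the second contains a solution to \mc.

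The three problems are \NP-complete~\cite{BP25,Ch84,HT98}, and much work has gone into finding the input restrictions that make them easier. One natural restriction is to bound the diameter or the radius. A vertex has at most one neighbour across a matching cut, so a decision about one vertex nearly determines its whole neighbourhood. If all distances are small, then a few such decisions affect the entire graph. In this paper we determine how far this effect reaches. We begin with an overview of earlier work.

\subsection{Known Results}

Borowiecki and Jesse-J\'ozefczyk~\cite{BJ08} gave a polynomial-time algorithm for \mc{} on graphs of diameter~$2$, and Lucke, Paulusma and Ries~\cite{LPR22} extended it to graphs of radius~$2$. Le and Le~\cite{LL19} proved \NP-completeness for diameter~$3$. They also showed that on bipartite graphs the problem is polynomial-time solvable for diameter at most~$3$ and \NP-complete for diameter~$4$.

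Bouquet and Picouleau~\cite{BP25} proved that \dpm{} has the same two thresholds for the diameter. (They call this problem {\sc Perfect Matching-Cut}; their results do not concern the problem that has this name here.) Lucke~\cite{Lu25} added a polynomial-time algorithm for bipartite graphs of radius~$2$, and asked about bipartite graphs of radius~$3$. For general graphs these results leave radius~$2$ open.

Less was known about \pmc. Lucke, Paulusma and Ries~\cite{LPR23} solved it in polynomial time for graphs of radius at most~$2$. A construction of Le and Le~\cite{LL23} shows \NP-completeness for graphs of diameter~$4$ and radius~$3$. This is pointed out in the survey~\cite{LLPR}, which records diameter~$3$ as open. For bipartite graphs, Lucke~\cite{Lu25} gave a polynomial-time algorithm for diameter at most~$3$ and proved \NP-completeness for radius~$4$, and thus for diameter at most~$8$. She posed radius~$3$ and the intermediate values of the diameter as open problems.

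Exponential-time algorithms for general graphs can be found in~\cite{KKL20} for \mc{} and in~\cite{LT22} for \pmc. We know of no earlier algorithm for either problem that takes advantage of diameter~$3$. The construction in~\cite{LL23} rules out $2^{o(n)}$-time algorithms for all three problems under the Exponential Time Hypothesis (ETH). A recent preprint of Chen, Jiang and Zhu~\cite{CJZ26} announces a subexponential-time algorithm for {\sc Exact-One Hitting Set} and also discusses \pmc. We have not verified this work and do not use it. As such an algorithm would bear on the ETH, we prove our lower bounds in the form of reductions with explicit size bounds. These reductions, our \NP-completeness results and our algorithm are all unconditional.

\subsection{New Results}

We settle all of the open cases above. To do so, we take two ideas that Lucke, Paulusma and Ries~\cite{LPR23} used for $H$-free graphs and apply them to graphs of small diameter.

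The first idea, which originates in a construction of Feghali~\cite{Fe23}, is to represent a variable by two cliques that must lie on opposite sides of the cut. In~\cite{LPR23} each such pair is attached to one central pair by a $4$-cycle. This $4$-cycle is cut in a perfect matching whichever value the variable takes. It can therefore be placed between {\it every} two pairs, where it shortens distances without restricting the variables. In Section~\ref{s-hard} we show in this way that \pmc{} is \NP-complete for graphs of diameter~$3$ and for bipartite graphs of diameter~$4$. Our clause gadget is the cube, which was also used in~\cite{LL23,LT22}. A second reduction shows that \dpm{} is \NP-complete for graphs of radius~$2$.

The second idea is that a perfect matching cut can be found in polynomial time as soon as we know the side of one end-vertex of each of its edges. In~\cite{LPR23} this state is reached after a constant number of guesses. In Section~\ref{s-sub} we prove that for graphs of diameter~$3$ it can always be reached by guessing $O(\sqrt n)$ {\it bits}. This holds for every matching cut, so we obtain a $2^{O(\sqrt n)}$-time algorithm for the classical \mc{} problem as well. The running time matches the quadratic size of our reduction, with no logarithmic factor lost in the exponent.

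Together with the known polynomial-time algorithms, our results give the following three classifications. Here $n$ is the number of vertices, and the lower bounds on the running time assume the ETH.

\begin{theorem}\label{t-main1}
For $d\geq 1$, \mc{} and \pmc{} on graphs of diameter at most~$d$ are
\begin{itemize}
\item polynomial-time solvable if $d\leq 2$;
\item \NP-complete, and solvable in $2^{O(\sqrt n)}$ but not in $2^{o(\sqrt n)}$ time, if $d=3$; and
\item \NP-complete and not solvable in $2^{o(n)}$ time if $d\geq 4$.
\end{itemize}
For bipartite graphs the three cases are $d\leq 3$, $d=4$ and $d\geq 5$, respectively.
\end{theorem}

\begin{theorem}\label{t-main2}
For $d\geq 1$, \dpm{} on graphs of diameter at most~$d$ is
\begin{itemize}
\item polynomial-time solvable if $d\leq 2$; and
\item \NP-complete and not solvable in $2^{o(n)}$ time if $d\geq 3$.
\end{itemize}
For bipartite graphs the two cases are $d\leq 3$ and $d\geq 4$, respectively.
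\end{theorem}

\begin{theorem}\label{t-main3}
For $r\geq 1$, the following holds on graphs of radius at most~$r$:
\begin{itemize}
\item \pmc{} is polynomial-time solvable if $r\leq 2$;
\item \dpm{} is polynomial-time solvable if $r=1$; and
\item in all other cases, both problems are \NP-complete and not solvable in $2^{o(n)}$ time.
\end{itemize}
For bipartite graphs, both problems are polynomial-time solvable if $r\leq 2$, and they are \NP-complete and not solvable in $2^{o(n)}$ time if $r\geq 3$.
\end{theorem}

\noindent
The polynomial cases are those of~\cite{BJ08,BP25,LL19,Lu25,LPR23}. Every other statement follows from Theorems~\ref{t-hard}, \ref{t-dpm} and~\ref{t-sub} below. Section~\ref{s-con} lists some questions that remain.

\section{Preliminaries}\label{s-pre}

All graphs are finite, simple and undirected, and logarithms have base~$2$. Let $G=(V,E)$ be a connected graph. We write $N(v)$ for the set of neighbours of a vertex~$v$. For $S\subseteq V$, the set $N[S]$ consists of the vertices that belong to $S$ or have a neighbour in~$S$, and $G[S]$ is the subgraph induced by~$S$. The {\it diameter} of $G$ is the largest distance between two vertices. The {\it radius} of $G$ is the least integer $r$ such that some vertex is within distance~$r$ of all vertices.

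We use the colouring terminology of~\cite{LPR23}. A {\it red-blue colouring} assigns red or blue to each vertex. An edge is {\it bichromatic} if its end-vertices have different colours, and a vertex set is {\it monochromatic} if it receives only one colour. A red-blue colouring is {\it valid} if both colours occur and the bichromatic edges form a matching. In that case, the two end-vertices of a bichromatic edge are each other's {\it partner}. A valid colouring is {\it perfect} if every vertex has a partner, and {\it perfect-extendable} if some perfect matching contains all bichromatic edges. Thus \mc, \pmc{} and \dpm{} ask for a valid, a perfect and a perfect-extendable colouring, respectively. All three problems clearly belong to \NP.

\begin{observation}\label{o-basic}
Every valid colouring has the following properties:
\begin{itemize}
\item[(i)] a vertex with two neighbours of the same colour has that colour itself;
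\item[(ii)] every neighbour of a vertex $v$, other than its partner, has the colour of $v$; and
\item[(iii)] every clique of size at least~$3$ is monochromatic, and so is every complete bipartite subgraph with at least three vertices in each partition class.
\end{itemize}
\end{observation}

\noindent
Properties (i) and (ii) hold by definition. Property (iii) follows from (i), as two of any three vertices have the same colour.

An instance $\I$ of \sat{} consists of variables $x_1,\ldots,x_N$ and clauses $C_1,\ldots,C_K$, each of which is a set of three distinct variables. It is {\it satisfiable} if some truth assignment makes exactly one variable of each clause true. We let $|\I|=N+K$, and we assume that $K\geq 1$ and that every variable occurs in a clause. The ETH states that, for some $\delta>0$, {\sc 3-SAT} with $N$ variables cannot be solved in $O(2^{\delta N})$ time. We need the following well-known result.

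\begin{theorem}[\cite{IPZ01,Sc78}; see Section~2 of~\cite{LL23}]\label{t-sat}
\sat{} is \NP-complete. Unless the ETH fails, it cannot be solved in $2^{o(|\I|)}$ time.
\end{theorem}

\noindent
Hence, under the ETH, a reduction that produces graphs with $O(|\I|)$ vertices excludes running time $2^{o(n)}$, and one that produces graphs with $O(|\I|^2)$ vertices excludes running time $2^{o(\sqrt n)}$.

\section{Our NP-Completeness Results}\label{s-hard}

We give two reductions. The first one handles \mc{} and \pmc{} at the same time, since, as in~\cite{LL23}, every matching cut of the constructed graph is perfect. Its parts (a), (b) and (d) are new for \pmc. Part (c) is known~\cite{LL23,LLPR}, and we include it because it needs almost no extra work.

\begin{theorem}\label{t-hard}
Given an instance $\I$ of \sat, we can construct in polynomial time a connected graph $G$ of each of the following kinds:
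\begin{itemize}
\item[(a)] $G$ has $O(|\I|^2)$ vertices and diameter at most~$3$;
\item[(b)] $G$ has $O(|\I|^2)$ vertices, is bipartite and has diameter at most~$4$;
\item[(c)] $G$ has $O(|\I|)$ vertices, radius at most~$3$ and diameter at most~$4$;
\item[(d)] $G$ has $O(|\I|)$ vertices, is bipartite and has radius at most~$3$ and diameter at most~$5$.
\end{itemize}
In each case, every valid colouring of $G$ is perfect, and $G$ has a valid colouring if and only if $\I$ is satisfiable.
\end{theorem}

\begin{proof}
For (a) and (b), let $\Lambda$ be the set of all ordered pairs $(i,j)$ with $i,j\in\{0,\ldots,N\}$. For (c) and (d), let $\Lambda$ consist of only those pairs with $i=0$ or $j=0$. The vertex set of $G$ will be partitioned into {\it bags} $U_0,V_0,\ldots,U_N,V_N$. In addition, each vertex will be either {\it left} or {\it right}. We create the following pairwise vertex-disjoint gadgets (see Figure~\ref{f-gadgets}):
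\begin{itemize}
\item for every $(i,i)\in\Lambda$, two {\it rungs}: an edge from a left vertex in $U_i$ to a right vertex in $V_i$, and an edge from a left vertex in $V_i$ to a right vertex in $U_i$;
\item for every $(i,j)\in\Lambda$ with $i\neq j$, three {\it $(i,j)$-links}: each consists of a left vertex in $U_i$, a left vertex in $V_i$, a right vertex in $U_j$ and a right vertex in $V_j$, with all four edges between its left and right vertices;
\item for every clause $\{x_{i_1},x_{i_2},x_{i_3}\}$, a {\it cube}: it has a right vertex $s\in U_0$, a left vertex $t\in V_0$, and left vertices $a_k\in U_{i_k}$ and right vertices $b_k\in V_{i_k}$ for $k\in\{1,2,3\}$; its edges are $sa_k$, $tb_k$ and $a_kb_\ell$ for all $k\neq \ell$.
\end{itemize}
There are no other vertices. For (a) and (c), we turn each bag into a clique. For (b) and (d), we join, within each bag, every left vertex to every right vertex. Each gadget edge joins a left and a right vertex, so the graphs in (b) and (d) are bipartite. The number of vertices is $O(|\Lambda|+K)$, as required.

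\begin{figure}[t]
\centering
\begin{tikzpicture}[rv/.style={circle,fill=red!80!black,inner sep=2.2pt},bv/.style={circle,fill=blue!35,inner sep=2.2pt}]
\node[rv,label=left:$U_i$] (l1) at (0,1.6){};
\node[bv,label=left:$V_i$] (l2) at (0,0.4){};
\node[rv,label=right:$U_j$] (r1) at (1.4,1.6){};
\node[bv,label=right:$V_j$] (r2) at (1.4,0.4){};
\draw[gray] (l1)--(r1) (l2)--(r2);
\draw[ultra thick] (l1)--(r2) (l2)--(r1);
\node[rv,label=left:$s$] (s) at (4.5,1){};
\node[bv,label=above:$a_1$] (a1) at (5.8,2){};
\node[rv,label=above:$a_2$] (a2) at (5.8,1){};
\node[rv,label=below:$a_3$] (a3) at (5.8,0){};
\node[rv,label=above:$b_1$] (b1) at (7.8,2){};
\node[bv,label=above:$b_2$] (b2) at (7.8,1){};
\node[bv,label=below:$b_3$] (b3) at (7.8,0){};
\node[bv,label=right:$t$] (t) at (9.1,1){};
\draw[gray] (s)--(a2) (s)--(a3) (t)--(b2) (t)--(b3) (a1)--(b2) (a1)--(b3) (a2)--(b1) (a3)--(b1);
\draw[ultra thick] (s)--(a1) (t)--(b1) (a2)--(b3) (a3)--(b2);
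\end{tikzpicture}
\caption{An $(i,j)$-link, with each vertex labelled by its bag (left), and the cube of a clause whose first variable is true (right). Bichromatic edges are thick.}\label{f-gadgets}
\end{figure}

Call a red-blue colouring {\it tidy} if every bag is monochromatic and $U_i$ and $V_i$ have different colours for every $i\in\{0,\ldots,N\}$.

\begin{claim}\label{c-tidy}
Every valid colouring of $G$ is tidy.
\end{claim}

\begin{claimproof}
Because of the links, each bag has at least three left and three right vertices. So each bag is monochromatic by Observation~\ref{o-basic}(iii). Suppose that $U_i$ and $V_i$ have the same colour, say red. If $(i,j)\in\Lambda$ and $j\neq i$, then both right vertices of an $(i,j)$-link have two red neighbours, so $U_j$ and $V_j$ are red. As $(i,0)\in\Lambda$, and $(0,j)\in\Lambda$ for all~$j$, every bag is red. This contradicts validity.
\end{claimproof}

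\noindent
By symmetry, we only need to consider colourings in which $U_0$ is red. Such tidy colourings correspond bijectively to truth assignments, where $x_i$ is true if and only if $U_i$ is blue.

\begin{claim}\label{c-cube}
A tidy colouring is perfect if its truth assignment makes exactly one variable of each clause true. Otherwise it is not valid.
\end{claim}

\begin{claimproof}
Only gadget edges can be bichromatic, and each vertex lies in exactly one gadget. Hence we may examine the gadgets separately. Each rung is bichromatic. In a link, each vertex has one red and one blue neighbour, so it is incident with exactly one bichromatic edge.

Now consider a cube. Here $s$ is red and $t$ is blue. If at least two variables of the clause are true, then $s$ has two blue neighbours. If none is true, then the red vertex $a_1$ has the blue neighbours $b_2$ and~$b_3$. In both cases the colouring is not valid. Suppose that exactly one variable is true, say $x_{i_1}$. Then $s,a_2,a_3,b_1$ are red and $t,a_1,b_2,b_3$ are blue. The bichromatic edges are $sa_1$, $tb_1$, $a_2b_3$ and $a_3b_2$, and they form a perfect matching of the cube.
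\end{claimproof}

\noindent
The two claims prove the last sentence of the theorem. It remains to bound the distances.

In (a) and (b), for any two distinct bags $P$ and $P'$, some rung or link contains an edge from a right vertex of $P$ to a left vertex of $P'$. In (a) the bags are cliques, so $G$ has diameter at most~$3$. In (b) this edge is the middle edge of a path of length~$3$ from any left vertex of $P$ to any right vertex of $P'$. So every left vertex is within distance~$3$ of every right vertex, and $G$ has diameter at most~$4$.

For (d), let $uu'$ be the rung with left vertex $u\in U_0$ and right vertex $u'\in V_0$. The neighbours of $u$ are $u'$ and the right vertices of $U_0$. A left vertex of $V_0$ is adjacent to $u'$. Every other left vertex lies in $U_0$, lies in an $(i,0)$-link, or is a vertex $a_k$ of a cube, and in each case it is adjacent to a right vertex of $U_0$. Hence all left vertices are within distance~$2$ of~$u$. In the same way, using the $(0,i)$-links and the edges $tb_k$, all right vertices are within distance~$2$ of~$u'$. As $u$ and $u'$ are adjacent, $G$ has radius at most~$3$ and diameter at most~$5$.

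The graph in (c) is obtained from the graph in (d) by adding edges, so it has radius at most~$3$. We have just seen that every vertex is within distance~$1$ of one of the cliques $U_0$ and~$V_0$. Because of the links and rungs, every vertex is within distance~$2$ of each of these cliques. So the diameter is at most $1+1+2=4$.
\end{proof}

\noindent
For \dpm{} we can keep the size linear and still reach diameter~$3$. Here the requirement that a clause has at least one true variable is enforced by the perfect matching rather than by the cut.

\begin{theorem}\label{t-dpm}
Given an instance $\I$ of \sat, we can construct in polynomial time a graph $G$ with $O(|\I|)$ vertices of each of the following kinds:
\begin{itemize}
\item[(a)] $G$ has radius at most~$2$ and diameter at most~$3$;
\item[(b)] $G$ is bipartite and has radius at most~$3$ and diameter at most~$4$.
\end{itemize}
In each case, $G$ has a perfect-extendable colouring if and only if $\I$ is satisfiable.
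\end{theorem}

\begin{proof}
By listing each clause four times, we may assume that $K$ is even and that every variable occurs in at least four clauses. We build a graph $G_a$ as follows:
\begin{itemize}
\item create two adjacent vertices $u$ and $v$, and for every clause $C_j$ a vertex $y_j$ adjacent to $v$;
\item whenever $x_i\in C_j$, create vertices $z_{ij}$ and $w_{ij}$ and the edges $y_jz_{ij}$ and $z_{ij}w_{ij}$;
\item for every $i$, turn the set $Q_i=\{z_{ij}\mid x_i\in C_j\}$ into a clique; and
\item turn the set $W$ that consists of $u$ and all vertices $w_{ij}$ into a clique.
\end{itemize}
Every vertex is within distance~$2$ of $u$. Two vertices $z_{ij}$ and $z_{i'j'}$ are joined by a path of length at most~$3$ through $W$, and $z_{ij}$ and $y_{j'}$ by such a path through~$v$. The vertex $v$ is within distance~$2$ of every vertex. Each vertex of $W$ is within distance~$2$ of each $z_{ij}$ and within distance~$3$ of each~$y_j$, and any two vertices $y_j$ are at distance~$2$. So $G_a$ has radius at most~$2$ and diameter at most~$3$.

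The bipartite graph $G_b$ has two vertices $p^L$ and $p^R$ for each vertex $p$ of $G_a$. It has the edge $p^Lq^R$ if $p$ and $q$ are adjacent in $G_a$, or if $p=q\notin\{y_1,\ldots,y_K\}$. Thus the walks of $G_b$ correspond to the walks in $G_a$ that may pause at any vertex other than $y_1,\ldots,y_K$. These $K$ vertices are pairwise non-adjacent, so every path of positive length in $G_a$ contains a vertex at which we can pause. Hence any two vertices of $G_a$ are joined by such a walk of length exactly~$3$ (from $y_j$ to itself, take $y_j,v,v,y_j$). So each $p^L$ is within distance~$3$ of each~$q^R$, and $G_b$ has diameter at most~$4$. By pausing at $u$, we see that each $p^L$ is within distance~$2$ of~$u^L$. So $G_b$ has radius at most~$3$.

We treat both graphs together. Let $G\in\{G_a,G_b\}$. A {\it copy} of $p$ is $p$ itself if $G=G_a$, and one of $p^L,p^R$ if $G=G_b$. We say that a set of vertices of $G_a$ has a colour if all copies of its vertices have that colour.

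First suppose that $\I$ is satisfiable. We colour $W$ red, we colour $Q_i$ red if $x_i$ is true, and we colour everything else blue. The bichromatic edges are the copies of $uv$, of $y_jz_{ij}$ with $x_i$ true, and of $z_{ij}w_{ij}$ with $x_i$ false. They form a matching that misses only the copies of the $K$ vertices $w_{ij}$ with $x_i$ true. In $G_a$ the missed vertices form a clique of even size, and in $G_b$ we can match each missed $w_{ij}^L$ to $w_{ij}^R$. So the colouring is perfect-extendable.

Now suppose that $G$ has a valid colouring and a perfect matching $M$ that contains all bichromatic edges. By Observation~\ref{o-basic}(iii), the set $W$ and each set $Q_i$ has a colour. We may assume that $W$ is red. If every $Q_i$ is red, then by Observation~\ref{o-basic}(i) all copies of each $y_j$ are red, and then so are all copies of $v$. This is not possible, so some $Q_i$ is blue. For this~$i$, the partner of each copy of $z_{ij}$ is a copy of $w_{ij}$. Hence all copies of $y_j$ are blue whenever $x_i\in C_j$. As there are at least four such clauses, each copy of $v$ is blue. Its partner is then a copy of $u$, and therefore all copies of $y_1,\ldots,y_K$ are blue.

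Let $y$ be a copy of some $y_j$. Its neighbours are a copy of $v$ and a copy of $z_{ij}$ for each $x_i\in C_j$. Every blue vertex among these is matched by $M$ to its partner, which is a copy of a vertex in~$W$. So $M$ matches $y$ to a red vertex. As $y$ is blue, it has no second red neighbour. Consequently, if we set $x_i$ to true precisely when $Q_i$ is red, then each clause has exactly one true variable.
\end{proof}

\section{Our Subexponential Results}\label{s-sub}

We call a graph {\it short} if it has diameter at most~$3$, or is bipartite and has diameter at most~$4$. A {\it precoloured pair} of a graph $G=(V,E)$ is a pair $(X,Y)$ of disjoint non-empty subsets of~$V$. We always write $Z=V\setminus(X\cup Y)$, and we call the vertices of $X\cup Y$ {\it precoloured}. A red-blue colouring $c$ {\it extends} $(X,Y)$ if it colours $X$ red and $Y$ blue. The pair {\it covers} $c$ if, in addition, every bichromatic edge has a precoloured end-vertex. Equivalently, every connected component of $G[Z]$ is monochromatic.

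Our first lemma says that it suffices to find a pair that covers a solution. It is essentially due to Le and Le~\cite{LL19} for valid colourings and to Lucke, Paulusma and Ries~\cite{LPR23} for perfect colourings. As we need it for arbitrary precoloured pairs, we give their arguments in this setting.

\begin{lemma}\label{l-finish}
Given a connected graph $G$ and a precoloured pair $(X,Y)$, we can find in polynomial time a valid colouring covered by $(X,Y)$, or conclude that there is none. The same holds for perfect colourings.
\end{lemma}

\begin{proof}
A colouring is valid and covered by $(X,Y)$ if and only if it satisfies the following conditions:
\begin{itemize}
\item $X$ is red, $Y$ is blue, and adjacent vertices of $Z$ have the same colour;
\item of any two neighbours of a vertex in $X$ (in $Y$), at least one is red (blue); and
\item a vertex of $Z$ with two neighbours in $X$ (in $Y$) is red (blue).
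\end{itemize}
These conditions form an instance of {\sc 2-SAT}, which proves the first statement.

Now we look for a perfect colouring covered by $(X,Y)$. In such a colouring, every $z\in Z$ has its partner in $X\cup Y$. So $z$ can be red only if it has exactly one neighbour in $Y$, and blue only if it has exactly one neighbour in $X$. If $z$ satisfies neither condition we return {\tt no}, and if it satisfies just one, then its colour is forced. Next let $v\in X\cup Y$. If $v$ has two precoloured neighbours of the other colour, we return {\tt no}. If it has one, then its neighbours in $Z$ are forced to take the colour of $v$. If it has none, we call $v$ {\it unmatched}. For an unmatched vertex with no neighbour in $Z$ we return {\tt no}, and if it has exactly one neighbour in $Z$, then this neighbour is forced to take the other colour.

Whenever the colour of some $z\in Z$ is forced, we move the whole component of $G[Z]$ that contains $z$ to $X$ or $Y$ accordingly. This does not change the set of covered perfect colourings. We repeat this until we return {\tt no} or nothing is forced.

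In the latter case, let $P$ be the set of unmatched vertices. Every vertex of $Z$ has exactly one neighbour in $X$ and exactly one in $Y$, and both belong to $P$. Every vertex of $P$ has at least two neighbours in $Z$. A covered perfect colouring matches $Z$ bijectively to $P$, so we return {\tt no} unless $|Z|=|P|$. There are $2|Z|$ edges between $Z$ and $P$, so now every vertex of $P$ has exactly two neighbours in $Z$. A covered colouring is then perfect if and only if, for every vertex of $P$, these two neighbours have different colours. This is again an instance of {\sc 2-SAT}.
\end{proof}

\noindent
We now measure how far a pair is from covering a given colouring. A precoloured pair is {\it processed} if every vertex of $Z$ has at most one neighbour in $X$ and at most one in~$Y$. To {\it process} a pair, we repeatedly move a vertex of $Z$ with two neighbours in $X$ to $X$, or a vertex with two neighbours in $Y$ to~$Y$. By Observation~\ref{o-basic}(i), a valid colouring that extends the pair still extends it afterwards.

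For the next three lemmas, we fix a short graph $G=(V,E)$ on $n$ vertices, a valid colouring~$c$, and a processed pair $(X,Y)$ that $c$ extends. The {\it weight} of a vertex $z\in Z$ is
\[
w(z)=3-|N(z)\setminus Z|\in\{1,2,3\},
\]
and precoloured vertices have weight~$0$. A bichromatic edge is {\it open} if both its end-vertices lie in~$Z$. Let $m$ be the number of open edges, and let $F$ be the set of their $2m$ end-vertices. The {\it potential} is $\varphi=\sum_{z\in F}w(z)$. Note that $2m\leq\varphi\leq 6m\leq 3n$, and that $(X,Y)$ covers $c$ if and only if $\varphi=0$. To {\it precolour} a set $D\subseteq V$ means to add each vertex of $D\cap Z$ to $X$ or $Y$, according to its colour in $c$, and then to process the pair.

\begin{lemma}\label{l-drop}
Precolouring a set $D$ increases no weight, and it decreases the weight of every vertex in $Z\cap N[D\cap Z]$. It decreases $\varphi$ by at least $|F\cap N[D\cap Z]|$.
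\end{lemma}

\begin{proof}
A vertex that leaves $Z$ goes from positive weight to weight~$0$. A vertex that stays in $Z$ keeps its precoloured neighbours, and it gains one if it has a neighbour in $D\cap Z$. The last statement follows because no vertex is added to $F$.
\end{proof}

\noindent
The next lemma is the only place where we use that $G$ is short. The idea is that a short path between two open edges must itself cross the cut. We call a vertex of $F$ {\it heavy} if it has at least $\sqrt m/4$ neighbours in $F$.

\begin{lemma}\label{l-two}
Suppose that $m\geq 1$ and that $G[Z]$ has maximum degree at most $\sqrt n$. Then at least one of the following holds:
\begin{itemize}
\item[(i)] for some set $T$ of at most six vertices, precolouring $N[T]$ decreases $\varphi$ by at least $m/8$;
\item[(ii)] there are at least $m^2/(8n)$ heavy vertices.
\end{itemize}
\end{lemma}

\begin{proof}
For an open edge $e$, let $r_e$ be its red and $b_e$ its blue end-vertex. There is a set $E'$ of $\ell\geq m/2$ open edges such that $r_e$ and $b_f$ are within distance~$3$ for all $e,f\in E'$. Indeed, if $G$ has diameter at most~$3$, then we take all open edges. If $G$ is bipartite, then we take at least half of them, with their red end-vertices in the same partition class. In this case the distance between $r_e$ and $b_f$ is odd and at most~$4$.

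The partner of a vertex $z\in F$ lies in $Z$, so all precoloured neighbours of $z$ have the colour of~$z$. As $(X,Y)$ is processed, $z$ has at most one precoloured neighbour. For $e\in E'$, let $T_e$ consist of $r_e$ and $b_e$, their precoloured neighbours, and the partners of these neighbours (where they exist). Then $|T_e|\leq 6$. We say that $e$ {\it hits} $f\in E'$ if an end-vertex of $f$ belongs to $N[N[T_e]\cap Z]$. Note that this is the case if an end-vertex of $f$ belongs to $N[T_e]$.

For each ordered pair $(e,f)$ of edges of $E'$, fix a shortest path from $r_e$ to $b_f$. Call $(e,f)$ {\it hard} if this path has length~$3$ and its middle edge is open.

\begin{claim}\label{c-hit}
If $(e,f)$ is not hard, then $e$ hits $f$ or $f$ hits $e$.
\end{claim}

\begin{claimproof}
The path starts at a red vertex and ends at a blue one, so it has a bichromatic edge.

First suppose that its first edge is bichromatic. Then this edge is $e$, so $b_f$ is within distance~$2$ of~$b_e$. If $b_f$ is equal or adjacent to $b_e$, then $b_f\in N[T_e]$. Otherwise, $b_e$ and $b_f$ have a common neighbour~$y$. If $y$ is precoloured, then $y\in T_e$, and again $b_f\in N[T_e]$. If not, then $y\in N[T_e]\cap Z$, and $b_f$ is adjacent to~$y$. In all cases $e$ hits $f$. By symmetry, $f$ hits $e$ if the last edge is bichromatic.

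In the remaining case, the path is $r_e\,y\,y'\,b_f$ and $yy'$ is bichromatic. As $(e,f)$ is not hard, $y$ or $y'$ is precoloured. If $y$ is precoloured, then $y$ and its partner $y'$ belong to $T_e$. So $b_f\in N[T_e]$, and $e$ hits~$f$. If $y'$ is precoloured, then $f$ hits $e$ by symmetry.
\end{claimproof}

\noindent
Suppose that at least $\ell^2/2$ ordered pairs are not hard. By Claim~\ref{c-hit}, there are at least $\ell^2/4$ ordered pairs $(e,f)$ such that $e$ hits $f$. So some $e$ hits at least $\ell/4\geq m/8$ edges. These edges are pairwise disjoint, and thus (i) holds with $T=T_e$ by Lemma~\ref{l-drop}.

Otherwise, at least $\ell^2/2\geq m^2/8$ ordered pairs are hard. Let $d_F(y)=|N(y)\cap F|$. The path $r_e\,y\,y'\,b_f$ of a hard pair determines the pair, and $y$ is red by Observation~\ref{o-basic}(ii). So an open edge $yy'$ is the middle edge for at most $d_F(y)d_F(y')\leq (d_F(y)^2+d_F(y')^2)/2$ hard pairs. Summing over all open edges gives
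\[
\sum_{y\in F}d_F(y)^2\geq \frac{m^2}{4}.
\]
The vertices that are not heavy contribute at most $2m\cdot m/16=m^2/8$ to this sum. Each heavy vertex contributes at most $n$, as $F\subseteq Z$. Hence (ii) holds.
\end{proof}

\noindent
In case (ii) we could precolour the heavy vertices one by one. However, naming a vertex costs about $\log n$ bits, which would leave a logarithmic factor in the exponent. To avoid this, we name many heavy vertices at once, by selecting them from a short arithmetic progression. The analysis uses two-point sampling~\cite{CG89}. Fix a prime $p$ with $n\leq p\leq 2n$, identify $V$ with a subset of $\mathbb{Z}_p$, and let $L=\lfloor\sqrt n\rfloor$.

\begin{lemma}\label{l-sample}
Suppose that $m\geq 1$, that $G[Z]$ has maximum degree at most $\sqrt n$, and that there are at least $m^2/(8n)$ heavy vertices. Then there are $\alpha,\beta\in\mathbb{Z}_p$ and a set $J\subseteq\{1,\ldots,L\}$ of size
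\[
k\geq \frac{m^2}{96\,n^{3/2}}
\]
such that $D=\{\alpha+i\beta\mid i\in J\}$ is a subset of $F$, and precolouring $D$ decreases $\varphi$ by at least $k\sqrt m/16$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the number of heavy vertices, and let $\sigma=\lceil\sqrt m/4\rceil$. For each heavy vertex~$y$, fix a set $S_y\subseteq N(y)\cap F$ of size~$\sigma$. For $z\in F$, let $n_z$ be the number of heavy vertices $y$ with $z\in S_y$. Then $\sum_{z\in F}n_z=\gamma\sigma$, and $n_z\leq\sqrt n$ by the bound on the degree.

Choose $\alpha,\beta\in\mathbb{Z}_p$ independently and uniformly at random. As $L<p$, the elements $\alpha+i\beta$ for $i\in\{1,\ldots,L\}$ are uniformly distributed and pairwise independent. Let $J$ be the set of those $i$ for which $\alpha+i\beta$ is a heavy vertex. Let $k=|J|$, and let $h$ be the size of the set $S=\bigcup_{i\in J}S_{\alpha+i\beta}$. The expected value of $k$ is
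\[
\kappa=\frac{L\gamma}{p}\geq\frac{\sqrt n}{2}\cdot\frac{m^2}{8n}\cdot\frac{1}{2n}=\frac{m^2}{32\,n^{3/2}}.
\]
For $z\in F$ we have $Ln_z\leq n\leq p$, so inclusion--exclusion gives
\[
\Pr[z\in S]\geq \frac{Ln_z}{p}-\binom{L}{2}\Big(\frac{n_z}{p}\Big)^2\geq\frac{Ln_z}{2p}.
\]
Summing over $z$, we find that $h$ has expected value at least $\sigma\kappa/2$. So $h-\sigma k/4$ has expected value at least $\sigma\kappa/4$, and we can fix $\alpha$ and $\beta$ such that $h\geq\sigma(k+\kappa)/4$. As $h\leq \sigma k$, this implies $k\geq\kappa/3$, which is the required bound on~$k$. Finally, $D\subseteq F\subseteq Z$ and $S\subseteq F\cap N[D]$. By Lemma~\ref{l-drop}, precolouring $D$ decreases $\varphi$ by at least $h\geq \sigma k/4\geq k\sqrt m/16$.
\end{proof}

\noindent
We can now prove the main lemma of this section. Its procedure cannot see $c$, $F$ or $\varphi$; we only use these to choose a good input string. Stage~2 is a branching on vertices of large degree, of the kind used by D\k{e}bski, Piecyk and Rz\k{a}\.zewski~\cite{DPR22} for $3$-colouring graphs of small diameter.

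\begin{lemma}\label{l-cover}
There is a polynomial-time procedure that takes a graph $G$ and a bit string, and either gives up or returns a precoloured pair, with the following property. If $G$ is a short graph on $n$ vertices and $c$ is a valid colouring of $G$, then for some string of length $O(\sqrt n)$ the procedure returns a pair that covers~$c$.
\end{lemma}

\begin{proof}
The procedure reads the string from left to right and treats what it reads as true information about~$c$. It gives up if the string is malformed, runs out, or asks it to give both colours to some vertex. It has three stages.

\medskip\noindent
{\bf Stage 1.} Read a red vertex $r$ and a blue vertex $b$, and process the pair $(\{r\},\{b\})$.

\medskip\noindent
{\bf Stage 2.} As long as $G[Z]$ has a vertex of degree more than $\sqrt n$, take the first such vertex in a fixed order, read its colour and precolour it.

\medskip\noindent
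{\bf Stage 3.} Repeatedly read two bits, which select one of the following actions.
\begin{itemize}
\item {\it Local step.} Read a set $T$ of at most six vertices and, for each of them, its colour and its partner (if it has one). By Observation~\ref{o-basic}(ii), this determines the colours of all vertices of $N[T]$. Precolour $N[T]$.
\item {\it Sample step.} Read $\alpha,\beta\in\mathbb{Z}_p$ and an integer $k\leq L$. Read a $k$-element set $J\subseteq\{1,\ldots,L\}$, given by its position in the lexicographic order of all such sets. Read the colour of $\alpha+i\beta$ for each $i\in J$, and precolour these vertices.
\item {\it Stop.} Return the current pair.
\end{itemize}
The procedure runs in polynomial time. A local step reads $O(\log n)$ bits, and a sample step reads $O(\log n)+\log\binom{L}{k}+k$ bits.

Now fix a short graph $G$ and a valid colouring $c$. We construct a string that only gives true information, so $c$ extends the current pair at all times. Stage~1 reads $O(\log n)$ bits. The total weight of all vertices is at most $3n$, and by Lemma~\ref{l-drop} it decreases by more than $\sqrt n$ in each round of Stage~2. So Stage~2 reads at most $3\sqrt n$ bits. From then on, $G[Z]$ has maximum degree at most $\sqrt n$.

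\begin{claim}\label{c-rate}
There is an absolute constant $\lambda$ with the following property. Whenever $m\geq 1$ in Stage~3, there is a step that decreases $\varphi$ by some $\delta\geq 1$ and reads at most $\lambda\delta\log(n/m)/\sqrt m$ bits.
\end{claim}

\begin{claimproof}
Note that $\log(n/m)\geq 1$, as $2m\leq n$. We apply Lemma~\ref{l-two}.

If (i) holds, then a local step reads $O(\log n)$ bits and achieves $\delta\geq m/8$. This suffices, as $\log n=\log(n/m)+\log m=O(\sqrt m\log(n/m))$.

Suppose that (ii) holds and $m\leq n^{4/5}$. We take a local step with $T=\{y\}$ for a heavy vertex~$y$. It reads $O(\log n)$ bits, and $\delta\geq\sqrt m/4$ by Lemma~\ref{l-drop}. This suffices, as $\log n\leq 5\log(n/m)$.

Finally, suppose that (ii) holds and $m>n^{4/5}$. We take the sample step given by Lemma~\ref{l-sample}, so $\delta\geq k\sqrt m/16$. As $k\geq m^2/(96n^{3/2})>n^{1/10}/96$, we have $\log n=O(k)$. We also have $L/k\leq 96(n/m)^2$, so
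\[
\log\binom{L}{k}\leq k\log\frac{eL}{k}=O(k\log(n/m)).
\]
Hence the step reads $O(k\log(n/m))$ bits, which again suffices.
\end{claimproof}

\noindent
We take such steps until $\varphi=0$, and then we stop. The returned pair covers $c$. It remains to count the bits read in Stage~3. The function $g(t)=\log(6n/t)/\sqrt t$ is positive and decreasing on $(0,3n]$. As $\varphi\leq 6m$, a step that decreases the potential from $\varphi$ to $\varphi-\delta$ reads at most
\[
\sqrt6\,\lambda\,\delta\, g(\varphi)\leq\sqrt6\,\lambda\int_{\varphi-\delta}^{\varphi}g(t)\,dt
\]
bits. The potential is initially at most $3n$, so all steps together read at most
\[
\sqrt6\,\lambda\int_0^{3n}g(t)\,dt=\sqrt6\,\lambda\,\sqrt n\int_0^3\frac{\log(6/x)}{\sqrt x}\,dx
\]
bits. The last integral converges, so this is $O(\sqrt n)$.
\end{proof}

\noindent
Combining Lemmas~\ref{l-finish} and~\ref{l-cover} gives our algorithm.

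\begin{theorem}\label{t-sub}
\mc{} and \pmc{} can be solved deterministically in $2^{O(\sqrt n)}$ time and polynomial space on graphs of diameter at most~$3$ and on bipartite graphs of diameter at most~$4$.
\end{theorem}

\begin{proof}
We run the procedure of Lemma~\ref{l-cover} on every string up to the length bound of that lemma. To each pair that it returns, we apply Lemma~\ref{l-finish} for valid or for perfect colourings, respectively. Any colouring found in this way is a solution. Conversely, if a solution $c$ exists, then one of the pairs covers~$c$, and Lemma~\ref{l-finish} finds a solution for this pair. There are $2^{O(\sqrt n)}$ strings, and we handle them one at a time, each in polynomial time.
\end{proof}

\section{Conclusions}\label{s-con}

We completed the classifications of \pmc{} and \dpm{} for bounded diameter and bounded radius; see Theorems~\ref{t-main1}--\ref{t-main3}. It turned out that these two problems and \mc{} become \NP-complete at the same diameter, but that under the ETH they are not equally hard there. Lemma~\ref{l-cover} applies to all three problems, so the difference lies in Lemma~\ref{l-finish}. By Theorem~\ref{t-dpm}, that lemma has no analogue for perfect-extendable colourings unless ${\sf P}=\NP$. Indeed, if $\I$ is satisfiable, then the pair $(W,\{v,y_1,\ldots,y_K\})$ covers a perfect-extendable colouring of~$G_a$. We end with three questions.

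First, our graphs of diameter~$3$ for \pmc{} contain arbitrarily long induced paths. Is there a constant $t$ such that \pmc{} is \NP-complete for graphs of diameter~$3$ with no induced path on $t$ vertices? For diameter~$4$ this holds with $t=14$~\cite{LL23,LLPR}.

Second, Theorem~\ref{t-hard} uses different bipartite graphs for diameter~$4$ and for radius~$3$. What is the complexity of \pmc{} for bipartite graphs that satisfy both bounds? For \dpm{} this is answered by Theorem~\ref{t-dpm}.

Finally, can the perfect matching cuts of a graph of diameter~$3$ be counted in $2^{O(\sqrt n)}$ time? Our algorithm does not do this directly, as one colouring may be covered by many of the pairs that it generates.

\end{document}
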